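\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\M}{\mathsf M}
\newcommand{\Pp}{\mathsf P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Input}{\leavevmode\par\noindent\textbf{Input:} }
\newcommand{\Output}{\par\noindent\textbf{Output:} }
\DeclareMathOperator{\Trop}{Trop}

\begin{document}

\title[Tropical varieties via subresultants]{Zero-dimensional tropical varieties\\ in softly linear time via subresultants}
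\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{tropical varieties, subresultants, triangular sets, algebraic complexity.}

\begin{abstract}
G\"orlach, Ren and Zhang compute the tropical variety of an ideal of degree $d$ in $n$ variables from a Gr\"obner basis in shape position with $\tilde O(nd^2)$ operations in the ground field and $O(nd^4)$ operations in $\QQ$. For discrete valuations, we lower both counts to $nd$ times factors logarithmic in $d$ and in the size of the valuations involved. The algorithm is deterministic, works in every characteristic, finds the multiplicities, and accepts any triangular Gr\"obner basis. For arbitrary rational valuations and ideals in shape position, we give randomised algorithms whose cost does not depend on the valuations. They use $O(nd)$ operations in $\QQ$, together with $\tilde O(nd)$ field operations if all multiplicities are one and $O(nd^{1.69})$ in general.
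\end{abstract}

\maketitle

\section{Introduction}

The tropical variety of a zero-dimensional ideal over a valued field $K$ lists the valuations of the coordinates of its solutions. Finding this list is a first step in solving polynomial systems over non-Archimedean fields. It is also the subroutine from which Hofmann and Ren \cite{HR18} obtain points and links of tropical varieties of any dimension.

The task can be solved without approximating any root. Kuhlmann, Lombardi and Perdry \cite[\S2.2]{KLP03} do so by matching the Newton polygons of the characteristic polynomials of suitable monomials. G\"orlach, Ren and Zhang give a projection algorithm of this kind and bound its complexity \cite[Theorem~7.6]{GRZ19}. For an ideal of degree $d$ in $n$ variables in shape position, it takes
\[
O(nd^2\log d\log\log d)\text{ operations in }K\quad\text{and}\quad O(nd^4)\text{ operations in }\QQ.
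\]
The journal version \cite{GRZ22} extends the method to triangular sets, at polynomial cost. The field operations are spent on minimal polynomials, a problem closely tied to modular composition. The latter takes $O(d^{1.43})$ operations \cite{NSSV24}, and $\tilde O(d^{(\omega+3)/4})$ on generic input \cite{NSSV26}, where $\omega$ is the exponent of matrix multiplication. These exponents are at least $5/4$, and they have no bearing on the term $nd^4$. Other approaches work at finite precision, with $p$-adic eigenvectors \cite{Kul19} or with local factorisation \cite{PW22}.

Here we replace minimal polynomials by subresultants, which the Euclidean algorithm delivers in softly linear time. Let $\M(d)=O(d\log d\log\log d)$ be the cost of polynomial multiplication, and let $H$ bound the valuations in the input and output. Theorem~\ref{thm:main} gives the following operation counts, in every characteristic and including multiplicities.

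\begin{center}\small
\begin{tabular}{llll}
Input & Type & in $K$ & in $\QQ$\\\hline
triangular, discrete valuation & deterministic & $O(n\M(d)\log(dH))$ & $O(n(d+\log H))$\\
shape position, multiplicities one & Monte Carlo & $O(n\M(d)\log d)$ & $O(nd)$\\
shape position & Las Vegas & $O(nd^{1.69})$ & $O(nd)$
\end{tabular}
\end{center}

A basis in shape position has about $nd$ coefficients and the output may consist of $nd$ numbers, so the first two rows are optimal up to logarithmic factors. The third row has the same hypotheses as \cite{GRZ19}. We do not prove a softly linear bound that is free of both $H$ and the condition on multiplicities, see Remark~\ref{rem:open}.

Our starting point is classical. By work of Hadamard, Hankel determinants of high powers reveal the products of the dominant poles of a function, and this underlies Rutishauser's qd algorithm \cite[Chapter~7]{Hen74}. We show that over a valued field a single power gives all coordinates exactly and correctly matched, even if roots coincide or lie arbitrarily close together.

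Section~\ref{sec:hankel} estimates the valuations of Hankel determinants, and Section~\ref{sec:algorithm} turns these estimates into the main algorithm. Section~\ref{sec:triangular} reduces triangular sets to one variable. Section~\ref{sec:random} contains the two randomised algorithms, and Section~\ref{sec:complexity} counts operations.

\section{Background}

\begin{convention}
Throughout, $K$ is a field with a valuation $\nu\colon K^*\to\QQ$ and a given element $\pi$ with $\nu(\pi)=1$. We put $\nu(0)=\infty$ and extend $\nu$ to the algebraic closure $L$ of the completion of $K$. The valuation ring of $K$ is $K^\circ$, and $e_1,\dots,e_n$ are the unit vectors of $\RR^n$.

The ideal $I\subseteq K[\mathbf x^{\pm}]=K[x_1^{\pm},\dots,x_n^{\pm}]$ is zero-dimensional of degree $d\ge2$. Its \emph{Gr\"obner basis} is the reduced Gr\"obner basis of $I\cap K[\mathbf x]$ for the lexicographical ordering with $x_n\prec\dots\prec x_1$.
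\end{convention}

\begin{definition}
Let $p_1,\dots,p_d\in(L^*)^n$ be the solutions of $I$, repeated according to multiplicity. The \emph{tropical variety} $\Trop(I)$ is the multiset of the vectors $\nu(p_1),\dots,\nu(p_d)\in\QQ^n$.
\end{definition}

For $u\in\NN^n$, the eigenvalues of multiplication by $\mathbf x^u$ on $K[\mathbf x^\pm]/I$ are $p_1^u,\dots,p_d^u$. Hence the negated slopes of the Newton polygon of its characteristic polynomial form the multiset $\{\ip uw\mid w\in\Trop(I)\}$.

\begin{definition}
The Gr\"obner basis of $I$ is \emph{triangular} if all its leading monomials are powers of variables. It is in \emph{shape position} if it has the form
\[
\{f(x_n),\ x_{n-1}-g_{n-1}(x_n),\ \dots,\ x_1-g_1(x_n)\}.
\]
A \emph{univariate representation} $(f;g)$ consists of a monic $f\in K[z]$ of degree $d$ and polynomials $g_1,\dots,g_n\in K[z]$ of degree less than $d$ which are coprime to $f$. We write
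\[
f=\prod_{j=1}^d(z-\alpha_j),\qquad w_j=(w_{j,1},\dots,w_{j,n}),\qquad w_{j,i}=\nu(g_i(\alpha_j)),
\]
and denote the multiset of the $w_j$ by $\Trop(f;g)$. For $u\in\NN^n$, put $g^u=\prod_i g_i^{u_i}$.
\end{definition}

In shape position we set $g_n=z$, so that $\Trop(I)=\Trop(f;g)$.

\begin{definition}
A Gr\"obner basis or univariate representation has \emph{height at most} $H\ge2$ if all its coefficients have valuation at least $-H$ and its tropical variety lies in $[-H,H]^n$.
\end{definition}

The height appears in the analysis only. None of the algorithms needs to know it.

\section{Valuations of Hankel determinants}\label{sec:hankel}

Fix a univariate representation $(f;g)$. For $h\in K[z]$, let $\ell(h)$ be the coefficient of $z^{d-1}$ in the remainder of $h$ modulo $f$.

\begin{definition}
For $0\le k\le d$, $h\in K[z]$ and $u\in\NN^n$, we set
\[
D_k(h)=\det\big(\ell(z^{r+s}h)\big)_{0\le r,s<k},\qquad \mu_k(u)=\nu(D_k(g^u)),
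\]
with $D_0=1$. Whenever the terms are finite, we also set
\[
\delta_k(u)=\big(\mu_k(u+e_i)-\mu_k(u)\big)_{i=1,\dots,n}\in\QQ^n.
\]
For $S\subseteq\{1,\dots,d\}$, let $R_S=\prod_{a\in S,\,b\notin S}(\alpha_a-\alpha_b)$ and $h_S=\prod_{a\in S}h(\alpha_a)$.
\end{definition}

The following is a form of Sylvester's single sum formula.

\begin{lemma}\label{lem:sylvester}
If the $\alpha_j$ are distinct, then $D_k(h)=(-1)^{k(k-1)/2}\sum_{|S|=k}h_S/R_S$.
\end{lemma}

\begin{proof}
Lagrange interpolation gives $\ell(p)=\sum_j p(\alpha_j)/f'(\alpha_j)$. By the Cauchy--Binet formula, $D_k(h)$ is the sum over $|S|=k$ of $h_SV_S^2/\prod_{a\in S}f'(\alpha_a)$, where $V_S$ is the Vandermonde determinant of $(\alpha_a)_{a\in S}$. It remains to note that
\begin{equation}\label{eq:derivative}
\prod_{a\in S}f'(\alpha_a)=(-1)^{k(k-1)/2}\,V_S^2R_S.\qedhere
\end{equation}
\end{proof}

As $D_k(h)$ is a polynomial in the coefficients of $f$ and $h$, the case $D_d(h)=\pm\prod_jh(\alpha_j)$ also holds for repeated roots. We measure the input by the computable quantities
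\begin{equation}\label{eq:Lambda}
\Lambda=d^2c+\max_i|\nu(D_d(g_i))|,\qquad E=d^2\Lambda,
\end{equation}
where $c\ge1$ is minimal such that all coefficients of $f,g_1,\dots,g_n$ have valuation at least $-c$. If the height is at most $H$, then $\Lambda\le2d^2H$.

\begin{lemma}\label{lem:bounds}
The roots $\alpha_j$ and all coefficients of $g_i(\alpha_j+t)\in L[t]$ have valuation at least $-\Lambda$. Moreover, $|w_{j,i}|\le\Lambda$.
\end{lemma}

\begin{proof}
As $f$ is monic, $\nu(\alpha_j)\ge-c$. So the coefficients of $g_i(\alpha_j+t)$ have valuation at least $-dc$, and in particular $w_{j,i}\ge-dc$. From $\sum_jw_{j,i}=\nu(D_d(g_i))$ we get $w_{j,i}\le\nu(D_d(g_i))+(d-1)dc\le\Lambda$.
\end{proof}

The valuations of the denominators in Lemma~\ref{lem:sylvester} are not bounded in terms of $\Lambda$. We get around this by moving each root to the generic point of a small disc. Let $\sigma_k(u)$ denote the sum of the $k$ smallest of the numbers $\ip u{w_1},\dots,\ip u{w_d}$.

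\begin{proposition}\label{prop:estimate}
Let $u\in\NN^n$ and $0\le k\le d$.
\begin{enumerate}
\item We have $\mu_k(u)\ge\sigma_k(u)-E$.
\item Suppose $|S|=k$ and $\ip u{w_b-w_a}>2E$ for all $a\in S$ and $b\notin S$. Then
\[
|\nu(R_S)|\le E\qquad\text{and}\qquad\mu_k(u)=\sum_{a\in S}\ip u{w_a}-\nu(R_S).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Equip $L(t_1,\dots,t_d)$ with the Gauss valuation
\[
\tilde\nu\Big(\sum_{m\in\NN^d}c_mt^m\Big)=\min_m\big(\nu(c_m)+3\Lambda|m|\big).
\]
Every polynomial $P\in L[t_1,\dots,t_d]$ satisfies $\nu(P(0))\ge\tilde\nu(P)$. Let $h=g^u$, not reduced modulo $f$. Define $\tilde D_k$, $\tilde R_T$ and $\tilde h_T$ like $D_k(h)$, $R_T$ and $h_T$, with the distinct roots $\alpha_j+t_j$ in place of $\alpha_j$. These are polynomials in the $t_j$ which specialise to the original quantities at $t=0$.

By Lemma~\ref{lem:bounds}, the non-constant terms of $g_i(\alpha_j+t_j)$ have valuation at least $2\Lambda>w_{j,i}$. Thus $\tilde\nu(\tilde h_T)=\sum_{a\in T}\ip u{w_a}$. The same expansion shows that $\nu(\alpha_a-\alpha_b)\ge3\Lambda$ implies $w_a=w_b$. For $a\ne b$, we have
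\begin{equation}\label{eq:distance}
\tilde\nu(\alpha_a+t_a-\alpha_b-t_b)=\min\{\nu(\alpha_a-\alpha_b),3\Lambda\}\in[-\Lambda,3\Lambda].
\end{equation}
Since $\tilde R_T$ has at most $d^2/4$ factors, $|\tilde\nu(\tilde R_T)|\le E$. Lemma~\ref{lem:sylvester} now gives $\tilde\nu(\tilde D_k)\ge\sigma_k(u)-E$, and setting $t=0$ proves (1).

In (2) we have $w_a\ne w_b$ for $a\in S$ and $b\notin S$, so \eqref{eq:distance} gives $\nu(R_S)=\tilde\nu(\tilde R_S)\in[-E,E]$. Furthermore, $\tilde\nu(\tilde h_S)=\sigma_k(u)$, while $\tilde\nu(\tilde h_T)>\sigma_k(u)+2E$ for every other set $T$ of size $k$. Hence the polynomial
\[
P=(-1)^{k(k-1)/2}\tilde R_S\tilde D_k-\tilde h_S=\sum_{|T|=k,\ T\ne S}\tilde h_T\tilde R_S/\tilde R_T
\]
has $\tilde\nu(P)>\sigma_k(u)$. Then $\nu(P(0))>\sigma_k(u)=\nu(h_S)$, and so $\nu(R_SD_k(h))=\nu(h_S)$.
\end{proof}

\section{Computing tropical varieties via subresultants}\label{sec:algorithm}

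The unknown term $\nu(R_S)$ in Proposition~\ref{prop:estimate} does not depend on $u$, so it cancels in $\delta_k(u)$. The algorithm below chooses $u$ so that distinct tropical points lie far apart in direction $u$. It then uses a convex hull to find the indices $k$ to which part (2) applies.

\begin{algorithm}[tropical variety via subresultants]\label{alg:main}
\Input a univariate representation $(f;g)$, where $\nu(K^*)=\ZZ$.
\Output $\Trop(f;g)$.
\begin{enumerate}
\item Compute $\Lambda$ and $E$ by \eqref{eq:Lambda}, and the least power of two $N>8d^2E$.
\item For $v=(1,N,\dots,N^{n-1})$ and $u=Nv$, compute $\mu_k(u)$ and $\mu_k(u+e_i)$ for all $k$ and $i$.
\item Compute the largest convex function $\tau$ on $[0,d]$ with $\tau(k)\le\mu_k(u)$ for all $k$.
\item Let $k_1<\dots<k_{s-1}$ be the integers $0<k<d$ with
\[
\tau(k-1)-2\tau(k)+\tau(k+1)>4E,
\]
and put $k_0=0$ and $k_s=d$.
\item For $r=1,\dots,s$, return the point $\dfrac{\delta_{k_r}(u)-\delta_{k_{r-1}}(u)}{k_r-k_{r-1}}$ with multiplicity $k_r-k_{r-1}$.
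\end{enumerate}
\end{algorithm}

\begin{proof}[Correctness of Algorithm~\ref{alg:main}]
At first, let $v\in\NN^n$ be arbitrary and $u=Nv$. The numbers $\ip v{w_j}$ are the negated slopes of the Newton polygon of a polynomial of degree $d$ over $K$. Their denominators are therefore at most $d$, and distinct ones differ by at least $d^{-2}$. Number the roots so that $\lambda_j=\ip u{w_j}$ is non-decreasing. Each difference $\lambda_{k+1}-\lambda_k$ is then either zero or larger than $8E$. Call $k$ a \emph{break} in the second case, and also if $k\in\{0,d\}$.

Let $\sigma$ be the piecewise linear interpolation of $k\mapsto\sigma_k(u)$. It is convex, and affine between consecutive breaks. Proposition~\ref{prop:estimate}(1) gives $\sigma-E\le\tau$. Part (2) gives $\tau\le\sigma+E$ at the breaks, and hence everywhere by convexity of $\tau$. So the second difference of $\tau$ at $k$ is within $4E$ of $\lambda_{k+1}-\lambda_k$, and Step~4 finds exactly the breaks.

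Let $k$ be a break and $S=\{1,\dots,k\}$. Replacing $u$ by $u+e_i$ changes $\ip u{w_b-w_a}$ by at most $2\Lambda$, and $8E-2\Lambda>2E$. Thus Proposition~\ref{prop:estimate}(2) applies to $S$ for $u$ and for all $u+e_i$. Subtracting yields
\[
\delta_k(u)=w_1+\dots+w_k.
\]
Consequently, Step~5 returns the barycentre and the size of each fibre of $\ip v{\cdot}$ on the multiset $\Trop(f;g)$.

It remains to see that the vector $v$ of Step~2 separates distinct points $w_a\ne w_b$. Let $i$ be the last coordinate in which they differ. By the first paragraph, applied to $e_i$, this coordinate contributes at least $N^{i-1}d^{-2}$ in absolute value to $\ip v{w_a-w_b}$. The earlier ones contribute less than $2\Lambda N^{i-1}/(N-1)\le N^{i-1}d^{-2}$.
\end{proof}

\begin{example}\label{ex:main}
Take $K=\QQ$ with the $2$-adic valuation, $f=z^3-z^2-2z+2$, $g_1=z+3$ and $g_2=z$. Here the exponent $u=(0,2)$, much smaller than the one in Step~2, is already sufficient:
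\[
\begin{array}{c|c|c}
h&D_0(h),\dots,D_3(h)&\text{valuations}\\\hline
z^2&1,\ 1,\ 2,\ -4&0,\ 0,\ 1,\ 2\\
z^2g_1&1,\ 4,\ 12,\ -112&0,\ 2,\ 2,\ 4\\
z^2g_2&1,\ 1,\ -6,\ 8&0,\ 0,\ 1,\ 3
\end{array}
\]
The breaks are $0,1,3$, with $\delta_0=(0,0)$, $\delta_1=(2,0)$ and $\delta_3=(2,1)$. This gives the simple point $(2,0)$ and the double point $(0,\frac12)$, in agreement with the roots $1$ and $\pm\sqrt2$. The index $2$ must be skipped: $\delta_2=(1,0)$ is not a sum of tropical points.
\end{example}

\begin{remark}[Smaller exponents]
The exponents in Step~2 grow exponentially with $n$. To keep them polynomial in $d$ and $H$, draw $v$ uniformly from $\{1,\dots,d^2\}^n$ instead. It separates the points with probability greater than $1/2$, and success can be checked. Indeed, by strict convexity, the squared Euclidean norms of the returned barycentres, counted with multiplicity, add up to $\sum_{i,j}w_{j,i}^2$ if and only if each fibre is a single point. The sum $\sum_jw_{j,i}^2$ is obtained from a run with $v=e_i$ in which only the $i$-th coordinate is computed.
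\end{remark}

\section{Deforming triangular sets}\label{sec:triangular}

We now replace a triangular Gr\"obner basis by a univariate representation. The two will have different solutions, but the same tropical variety up to a known translation. The deformed equations have the shape of the contact towers of van der Hoeven and Lecerf \cite{HL25}. A different deformation of triangular sets is used for multiplication in \cite{BCHS09}.

Let $y_1\prec\dots\prec y_m$ be the variables which are not themselves leading monomials. Let $T_r\in K[y_1,\dots,y_r]$ be the basis element with leading monomial $y_r^{q_r}$, where $q_r\ge2$. Put $Q_r=q_1\cdots q_{r-1}$, so that $Q_1=1$ and $Q_{m+1}=d$. Let $G_i\in K[y_1,\dots,y_m]$ be the normal form of $x_i$, which can be read off from the basis. We give $y_r$ the weight $Q_r$. Since the basis is reduced, the non-leading monomials of $T_r$ have weight less than $Q_{r+1}$, and the monomials of $G_i$ have weight less than $d$.

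\begin{algorithm}[deformation to one variable]\label{alg:deform}
\Input the triangular Gr\"obner basis of $I$, where $\nu(K^*)=\ZZ$.
\Output $(f;g)$ and $s\in\NN$ with $\Trop(f;g)=\Trop(I)+(sd,\dots,sd)$.
\begin{enumerate}
\item Let $s\in\NN$ be minimal such that all coefficients have valuation at least $-s$. Substitute $\pi^{-sQ_r}y_r$ for each $y_r$. Then multiply each $T_r$ by $\pi^{sQ_{r+1}}$ and each $G_i$ by $\pi^{sd}$. Set $\varepsilon=\pi^d$.
\item Compute $\phi_1=z$ and $\phi_{r+1}=T_r(\phi_1,\dots,\phi_r)/\varepsilon$ for $r=1,\dots,m$. Let $f$ be the monic scalar multiple of $\phi_{m+1}$, and let $g_i=G_i(\phi_1,\dots,\phi_m)$.
\item If $\nu(\varepsilon)>4d^3\max_i\nu(D_d(g_i))$, return $(f;g)$ and $s$. Otherwise replace $\varepsilon$ by $\varepsilon^d$ and go to Step~2.
\end{enumerate}
\end{algorithm}

\begin{proof}[Correctness of Algorithm~\ref{alg:deform}]
By the weight bounds, the $T_r$ and $G_i$ have coefficients in $K^\circ$ after Step~1, and $T_r$ is still monic in $y_r$. With an indeterminate $t$, consider
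\[
\mathcal A=K^\circ[t][y_1,\dots,y_m]\big/(T_1-ty_2,\ \dots,\ T_{m-1}-ty_m,\ T_m).
\]
Order the monomials in the $y_r$ by weight, and break ties lexicographically with $y_1$ largest and $y_m$ smallest. The generators then have the pairwise coprime leading terms $y_r^{q_r}$. They thus form a Gr\"obner basis with unit leading coefficients, and $\mathcal A$ is free of rank $d$ over $K^\circ[t]$. Let $A_\varepsilon$ and $A_0$ be the $K$-algebras obtained by setting $t=\varepsilon$ and $t=0$. By freeness, the characteristic polynomials of any $G^u=\prod_iG_i^{u_i}$ on $A_\varepsilon$ and on $A_0$ have coefficients in $K^\circ$ and are congruent modulo $\varepsilon$.

On the one hand, $A_0\cong K[\mathbf x^\pm]/I$ with $G_i\mapsto\pi^{sd}x_i$. On the other hand, $\deg\phi_r=Q_r$ by induction, so $\deg f=d>\deg g_i$. Eliminating $y_2,\dots,y_m$ gives $A_\varepsilon\cong K[z]/(f)$ with $G_i\mapsto g_i$.

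Suppose the test in Step~3 succeeds. Then each $g_i$ is coprime to $f$. The multisets $\Trop(f;g)$ and $\Trop(I)+(sd,\dots,sd)$ together have at most $2d$ distinct points, and fewer than $2d$ coordinates suffice to distinguish them. There are fewer than $2d^2$ pairs of points, and the product of the corresponding linear forms in these coordinates cannot vanish on the whole grid with entries $0,\dots,2d^2$. So some $u\in\NN^n$ with $\sum_iu_i\le4d^3$ separates all the points.

By the test, the constant term of the characteristic polynomial of $G^u$ on $A_\varepsilon$ has valuation less than $\nu(\varepsilon)$. As the polynomial is monic, its whole Newton polygon lies below $\nu(\varepsilon)$, and is therefore determined modulo $\varepsilon$. Hence the two multisets have the same image under $\ip u\cdot$, so they are equal. Termination is part of the next lemma.
\end{proof}

\begin{lemma}\label{lem:deformHeight}
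If the input has height at most $H$, then Algorithm~\ref{alg:deform} stops with $\nu(\varepsilon)\le8d^6H$, and $(f;g)$ has height at most $8d^7H$.
\end{lemma}

\begin{proof}
We have $s\le H$, so the translated tropical variety lies in $[0,2dH]^n$. Up to sign, $D_d(g_i)$ is congruent modulo $\varepsilon$ to the determinant of $G_i$ on $A_0$, whose valuation is at most $2d^2H$. Thus the test succeeds as soon as $\nu(\varepsilon)>8d^5H$.

The polynomial $f$ is the characteristic polynomial of $y_1$ on $A_\varepsilon$, so it lies in $K^\circ[z]$. We claim that $\varepsilon^{Q_r-1}\phi_r\in K^\circ[z]$. This follows by induction, because every monomial $y^a$ of $T_r$ satisfies $\sum_la_l(Q_l-1)\le Q_{r+1}-2$. Indeed, the left side is weight minus degree, and a non-constant monomial of $T_r$ either has weight less than $Q_{r+1}$ or equals $y_r^{q_r}$ with $q_r\ge2$. The claim gives $\varepsilon^dg_i\in K^\circ[z]$.
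\end{proof}

\section{Algorithms independent of the height}\label{sec:random}

In this section the valuation need not be discrete, and the entries of $u$ are random integers bounded by a polynomial in $d$.

\subsection{Tropical varieties without multiple points}
Assume that $w_1,\dots,w_d$ are distinct. Then the roots of $f$ are distinct too. For $u\in\RR^n$ put
\[
F_u(S)=\sum_{a\in S}\ip u{w_a}-\nu(R_S).
\]
For $u\in\NN^n$ these are the valuations of the summands of $D_k(g^u)$ in Lemma~\ref{lem:sylvester}. When $u$ is small, the set minimising $F_u$ need not consist of the points that are lowest in direction $u$. This does no harm as long as the minimisers of the various sizes are unique, stable under $u\mapsto u+e_i$, and nested.

We begin with the exchange inequalities of the valuated matroid of a Vandermonde matrix \cite{DW92}. Nested minimisers of this type are familiar from Bhargava's $P$-orderings \cite{Bha97}. We write $S+b$ and $S-a$ for adding and removing an element.

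\begin{lemma}\label{lem:exchange}
Let $u\in\RR^n$ and $S,T\subseteq\{1,\dots,d\}$.
\begin{enumerate}
\item If $|T|=|S|$ and $a\in S\setminus T$, then there is $b\in T\setminus S$ with
\[F_u(S-a+b)+F_u(T-b+a)\le F_u(S)+F_u(T).\]
\item If $|T|=|S|+1$, then there is $b\in T\setminus S$ with
\[F_u(S+b)+F_u(T-b)\le F_u(S)+F_u(T).\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:derivative}, $F_u(S)-2\nu(V_S)$ is a sum of one term for each element of $S$. It therefore suffices to prove both inequalities for the function $\nu(V_S)$. With $p_S=\prod_{j\in S}(z-\alpha_j)$, we have $V_{S+b}=\pm V_S\,p_S(\alpha_b)$ for $b\notin S$. Interpolate at the nodes indexed by $T$. In (1) we evaluate $p_{S-a}$ at $\alpha_a$, and in (2) we take the leading coefficient of $p_S$:
\[
p_{S-a}(\alpha_a)=\sum_{b\in T\setminus S}\frac{p_{S-a}(\alpha_b)\,p_{T-b}(\alpha_a)}{p_{T-b}(\alpha_b)},\qquad
1=\sum_{b\in T\setminus S}\frac{p_S(\alpha_b)}{p_{T-b}(\alpha_b)}.
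\]
In each case some summand has valuation at most that of the left side. Its index $b$ is as required.
\end{proof}

\begin{lemma}\label{lem:breakpoints}
Fix $k$ and all coordinates of $u$ except $u_i$. Then the concave piecewise linear function $\Phi(u_i)=\min_{|S|=k}F_u(S)$ has fewer than $d^2$ breakpoints.
\end{lemma}

\begin{proof}
Give the index $j$ the weight $w_{j,i}$, and put $\rho(S)=\sum_{j\in S}\#\{l\mid w_{l,i}<w_{j,i}\}$. This is an integer in $[0,d^2)$. The set of minimisers is constant on each of the open intervals cut out by the breakpoints. Choose one minimiser for each interval.

At a breakpoint, the minimisers are the bases of a matroid by Lemma~\ref{lem:exchange}(1). The set $S$ chosen on its left is a basis of maximal weight, the set $T$ chosen on its right is a basis of minimal weight, and the two weights differ. By Gale's theorem \cite{Gal68}, the sorted weights of a basis of minimal weight are termwise at most those of any other basis. Thus $\rho(T)<\rho(S)$, and $\rho$ drops at every breakpoint.
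\end{proof}

\begin{algorithm}[simple tropical points]\label{alg:simple}
\Input $(f;g)$ such that $\Trop(f;g)$ has $d$ distinct points, and an integer $C\ge1$.
\Output $\Trop(f;g)$, with probability at least $1-d^{-C}$.
\begin{enumerate}
\item Draw $u$ uniformly from $\{1,\dots,B\}^n$, where $B=2d^{5+C}$.
\item Compute all $\mu_k(u)$ and $\mu_k(u+e_i)$. Report failure if one of them is infinite.
\item Return $\delta_k(u)-\delta_{k-1}(u)$ for $k=1,\dots,d$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Correctness of Algorithm~\ref{alg:simple}]
We use an isolation argument in the spirit of \cite{MVV87}. For $0<k<d$ and $a\neq b$, call $(k,\{a,b\})$ \emph{bad} if some minimiser $S$ of $F_u$ among the sets of size $k$ contains exactly one of $a,b$, and the set $S'$ obtained by swapping them satisfies
\[
F_u(S')-F_u(S)\le\|w_a-w_b\|_\infty.
\]
Given $a$ and $b$, fix $i$ with $|w_{a,i}-w_{b,i}|=\|w_a-w_b\|_\infty>0$, and condition on the other coordinates of $u$. If the pair is bad, then $\Phi$ has a breakpoint in $(u_i-2,u_i+2)$. Otherwise $S$ would be a minimiser on the whole closed interval, whereas $S'$ is strictly better at one of its ends. By Lemma~\ref{lem:breakpoints}, this leaves at most $4d^2$ integers $u_i$. There are at most $d^3/2$ pairs $(k,\{a,b\})$, so with probability at least $1-2d^5/B=1-d^{-C}$ none is bad. Assume this from now on.

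Let $S_k$ be a minimiser of $F_u$ of size $k$, and let $u'\in\{u,u+e_1,\dots,u+e_n\}$. Passing from $u$ to $u'$ changes the cost of swapping $a$ and $b$ by at most $\|w_a-w_b\|_\infty$. So every single swap applied to $S_k$ strictly increases $F_{u'}$.

We claim that $S_k$ is the unique minimiser of $F_{u'}$ of size $k$. If not, choose $T\ne S_k$ of size $k$ with $F_{u'}(T)\le F_{u'}(S_k)$ and $|T\setminus S_k|$ minimal. Lemma~\ref{lem:exchange}(1) gives $a\in S_k\setminus T$ and $b\in T\setminus S_k$ with $F_{u'}(T-b+a)<F_{u'}(T)$. The set $T-b+a$ thus differs from $S_k$ and contradicts the choice of $T$.

By Lemma~\ref{lem:sylvester}, uniqueness implies $\mu_k(u')=F_{u'}(S_k)$. Hence $\delta_k(u)=\sum_{a\in S_k}w_a$. Finally, Lemma~\ref{lem:exchange}(2), applied to $S_{k-1}$ and $S_k$, shows that some $S_{k-1}+b$ is a minimiser, so that $S_{k-1}\subset S_k$. Step~3 therefore returns each $w_j$ exactly once.
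\end{proof}

\subsection{Arbitrary multiplicities}
In general we fall back on characteristic polynomials, as in \cite{KLP03,GRZ19}. Taking differences removes the need to search a set of candidate points.

\begin{algorithm}[differences of Newton polygons]\label{alg:general}
\Input a univariate representation $(f;g)$.
\Output $\Trop(f;g)$.
\begin{enumerate}
\item Draw $u$ uniformly from $\{1,\dots,2d^2\}^n$.
\item For $u'\in\{u,u\pm e_1,\dots,u\pm e_n\}$, read off all $\sigma_k(u')$ from the Newton polygon of the characteristic polynomial of $g^{u'}$ in $K[z]/(f)$.
\item Unless $\sigma_k(u+e_i)+\sigma_k(u-e_i)=2\sigma_k(u)$ for all $k$ and $i$, go to Step~1.
\item With $\gamma_k=(\sigma_k(u+e_i)-\sigma_k(u))_{i=1,\dots,n}$, return $\gamma_k-\gamma_{k-1}$ for $k=1,\dots,d$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Correctness of Algorithm~\ref{alg:general}]
Number the roots so that $\ip u{w_j}$ is non-decreasing. Then
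\[
\sigma_k(u\pm e_i)\le\sigma_k(u)\pm(w_{1,i}+\dots+w_{k,i}).
\]
The test in Step~3 succeeds if and only if all these inequalities are equalities. In that case $\gamma_k=w_1+\dots+w_k$, and the output is correct.

Equality holds if $|\ip u{w_a-w_b}|\ge\|w_a-w_b\|_\infty$ for all $a,b$, because the same numbering then sorts the values $\ip{u\pm e_i}{w_j}$. For $w_a\ne w_b$, take a coordinate $i$ attaining the norm. Given the other coordinates, at most two integers $u_i$ violate this condition. So each round fails with probability at most $\binom d2/d^2<1/2$.
\end{proof}

\section{Complexity}\label{sec:complexity}

\begin{convention}
An operation in $K$ is an arithmetic operation, a zero test or an evaluation of $\nu$. An operation in $\QQ$ is an arithmetic operation, a comparison, or drawing a random integer from a range of size polynomial in $d$. As in \cite{GRZ19}, each has unit cost, so the bounds below are not bit complexities. We make the usual assumptions on the multiplication time $\M$, see \cite[\S8.3]{GG13}.

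Let $\Pp(d)\ge\M(d)\log d$ bound the cost of computing $\ell(h^j)$ for all $j<2d$, where $h\in K[z]/(f)$. Shoup's power projection algorithm \cite{Sho94} gives $\Pp(d)=O(d^{(\omega+1)/2}+d^{1/2}\M(d))$ over every field, which is $O(d^{1.69})$.
\end{convention}

\begin{proposition}[{\cite[\S\S9.1, 9.2, 11.1, 11.2, 12.3]{GG13}}]\label{prop:known}
A multiplication in $K[z]/(f)$ takes $O(\M(d))$ operations. Each of the following takes $O(\M(d)\log d)$ operations:
\begin{enumerate}
\item inverting a unit of $K[z]/(f)$,
\item computing all scalar subresultants of two polynomials of degree at most $d$,
\item computing the minimal polynomial of a linearly recurrent sequence of order at most $d$ from its first $2d$ terms.
\end{enumerate}
If $\deg c_j<\deg\phi=Q$ and $q\ge2$, then expanding $\sum_{j<q}c_j\phi^j$ takes $O(\M(qQ)\log q)$ operations.
\end{proposition}

\begin{lemma}\label{lem:costHankel}
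Given $h$ with $\deg h<d$, the valuations of $D_0(h),\dots,D_d(h)$ can be computed with $O(\M(d)\log d)$ operations in $K$.
\end{lemma}

\begin{proof}
If $\deg p<d$, then $\ell(z^rp)$ is the coefficient of $z^{d-1-r}$ in $p$ plus a fixed linear combination of its higher coefficients. So $D_k(h)$ is, up to sign, the determinant formed by the top $k$ coefficients of the remainders of $h,zh,\dots,z^{k-1}h$ modulo $f$. For $k\ge1$ it vanishes if $\deg h<d-k$. Otherwise it is, up to sign, the scalar subresultant of $f$ and $h$ of index $d-k$, as one sees by reducing the truncated Sylvester matrix with the shifts of the monic polynomial $f$. Now apply Proposition~\ref{prop:known}.
\end{proof}

\begin{lemma}\label{lem:costNewton}
The Newton polygon of the characteristic polynomial of a unit $h\in K[z]/(f)$ can be computed without error, with an expected number of $O(\Pp(d))$ operations in $K$ and $O(d)$ operations in $\QQ$.
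\end{lemma}

\begin{proof}
Form $c$ and $\Lambda$ as in \eqref{eq:Lambda} for the representation $(f;h)$. Then $c=\nu(\beta)$, where $\beta$ is $\pi$ or the inverse of a coefficient. For the appropriate sign, $\theta=\beta^{d^2}D_d(h)^{\pm1}$ has valuation $\Lambda$. Draw $j$ from $\{3,\dots,2d^2+2\}$ and put $\hat h=h+\theta^jz$. By Lemma~\ref{lem:bounds}, $h$ and $\hat h$ have the same valuation at each root of $f$, so they give the same Newton polygon.

The determinant of $\big(\ell((h+tz)^{r+s})\big)_{0\le r,s<d}$ is a polynomial in $t$ of degree $d(d-1)$, with leading coefficient $D_d(1)=\pm1$. With probability greater than $1/2$ it does not vanish at $\theta^j$. The minimal polynomial of the sequence $(\ell(\hat h^r))_{r\ge0}$ then has degree $d$. It always divides the characteristic polynomial of $\hat h$, so the two agree whenever the degree is $d$. We repeat until this happens. The lower hull of $d+1$ points sorted by abscissa takes $O(d)$ operations in $\QQ$.
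\end{proof}

\begin{theorem}\label{thm:main}
Let $I\subseteq K[x_1^\pm,\dots,x_n^\pm]$ be a zero-dimensional ideal of degree $d\ge2$, given by its Gr\"obner basis. Then $\Trop(I)$, with multiplicities, can be computed as follows.
\begin{enumerate}
\item If $\nu(K^*)=\ZZ$ and the basis is triangular of height at most $H$, then a deterministic algorithm takes
\[
O(n\,\M(d)\log(dH))\text{ operations in }K\quad\text{and}\quad O(n(d+\log H))\text{ in }\QQ.
\]
\item If the basis is in shape position and $\Trop(I)$ has $d$ distinct points, then for every fixed $C$ a randomised algorithm with error probability at most $d^{-C}$ takes
\[
O(n\,\M(d)\log d)\text{ operations in }K\quad\text{and}\quad O(nd)\text{ in }\QQ.
\]
\item If the basis is in shape position, then a randomised algorithm whose output is always correct takes, in expectation,
\[
O(n\,\Pp(d))\subseteq O(nd^{1.69})\text{ operations in }K\quad\text{and}\quad O(nd)\text{ in }\QQ.
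\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Consider first Algorithm~\ref{alg:main} on an input of height at most $H$. Since $\Lambda\le2d^2H$, we have $\log N=O(\log(dH))$. The element
\[
g^u=\big(g_1(g_2\cdots(g_{n-1}g_n^N)^N\cdots)^N\big)^N
\]
of $K[z]/(f)$ and its products with the $g_i$ take $O(n\log N)$ multiplications modulo $f$. Steps~1 and~2 also apply Lemma~\ref{lem:costHankel} a total of $2n+1$ times. Together this is $O(n\M(d)\log(dH))$ operations in $K$. In $\QQ$, finding $N$ takes $O(\log(dH))$ operations, and everything else takes $O(nd)$.

For a triangular basis, we run Algorithm~\ref{alg:deform} beforehand and undo the translation afterwards. By Lemma~\ref{lem:deformHeight}, this changes $\log(dH)$ by at most a constant factor. Step~1 of Algorithm~\ref{alg:deform} takes $O(nd+\log H)$ operations in each of $K$ and $\QQ$. Step~2 substitutes the $\phi_r$ into at most $2n$ polynomials. Doing this for $y_1,\dots,y_m$ in turn costs
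\[
O\Big(\sum_{r=1}^m\frac d{Q_{r+1}}\M(Q_{r+1})\log q_r\Big)=O(\M(d)\log d)
\]
per polynomial, by Proposition~\ref{prop:known}. The power $\phi_r^{q_r}$ needed for $T_r$ fits in the same bound. So one round of Steps~2 and~3 takes $O(n\M(d)\log d)$ operations in $K$ and $O(n)$ in $\QQ$. By Lemma~\ref{lem:deformHeight} there are $O(\log(dH)/\log d)$ rounds.

(2) In Algorithm~\ref{alg:simple}, the powers of $g$ take $O(n\log d)$ multiplications modulo $f$. They are followed by $n+1$ applications of Lemma~\ref{lem:costHankel} and $O(nd)$ subtractions in $\QQ$.

(3) A round of Algorithm~\ref{alg:general} takes $O(n\log d)$ multiplications and $n$ inversions modulo $f$, then $2n+1$ applications of Lemma~\ref{lem:costNewton}, and $O(nd)$ further operations in $\QQ$. The expected number of rounds is less than two.
\end{proof}

\begin{remark}[Size of the height]
Let $K=\QQ$ with a $p$-adic valuation, and take a basis in shape position with coefficients of at most $b$ bits. Up to sign, $D_d(g_i)$ is the resultant of $f$ and $g_i$, so $\Lambda$ is polynomial in $d$ and $b$. By Lemma~\ref{lem:bounds} we may take $H=\Lambda$. The factor $\log(dH)$ in Theorem~\ref{thm:main}(1) is then $O(\log(db))$.
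\end{remark}

\begin{remark}[The remaining case]\label{rem:open}
One would like $\tilde O(nd)$ operations for all ideals in shape position, independently of the height. Part (2) of Theorem~\ref{thm:main} achieves this when all multiplicities are one. Part (1) achieves it for discrete valuations when $\log H$ is polynomial in $\log d$. The obstacle in general is that two sets which differ by swapping roots with the same tropical point can have the same value $F_u$ for every $u$. Their terms in Lemma~\ref{lem:sylvester} may then cancel, as happens at $k=2$ in Example~\ref{ex:main}. Algorithm~\ref{alg:main} avoids such indices, and the factor $\log H$ is the cost of doing so. We leave open whether it can be removed.
\end{remark}

\end{document}
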